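\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\hf}{h^{\mathrm{fib}}}

\title{A short proof of the Random Lochs' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lochs' Theorem compares the precision of decimal and continued fraction digits. Kalle, Verbitskiy and Zeegers extended it to random interval maps, by showing that random cylinders shrink at the rate given by the fiber entropy. We give a short proof of their theorem and of their two formulas for this entropy. The cylinder estimate comes from three applications of one elementary inequality, combined with Birkhoff's Ergodic Theorem. No version of the Shannon-McMillan-Breiman Theorem is assumed, and the random Rokhlin formula needs no differentiability hypothesis.
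\end{abstract}

\maketitle

\section{Introduction}

The first digits of a real number in one expansion confine it to an interval, and so determine some of its digits in any other expansion. Lochs \cite{Loc64} found in 1964 that for almost every $x$ the number $m(n,x)$ of continued fraction digits determined by $n$ decimals satisfies
\[ \lim_{n\to\infty}\frac{m(n,x)}{n}=\frac{6\log 2\log 10}{\pi^2}. \]
The constant is the quotient of the entropies of the maps that generate the two expansions; see Bosma, Dajani and Kraaikamp \cite{BDK06}. Dajani and Fieldsteel \cite{DF01} proved the corresponding statement for a large class of interval maps, and \cite{BCRS22} treats partitions whose elements do not shrink exponentially.

\vskip .2cm
Kalle, Verbitskiy and Zeegers \cite{KVZ22} allowed the map to be chosen at random in each step. Their \emph{random number systems} $\mathcal T=(I,\mathbf P,\{T_i\}_{i\in I},\mu,\{\alpha_i\}_{i\in I})$, defined in Section~\ref{s:prel}, consist of maps $T_i$ of $[0,1)$ that are monotone on the elements of interval partitions $\alpha_i$, a law $\mathbf P$ for the sequence of choices $\omega\in I^{\mathbb N}$, and an invariant measure $\mu$ for the skew product $F(\omega,x)=(\tau\omega,T_{\omega_1}x)$, where $\tau$ is the left shift. Put $T^k_\omega=T_{\omega_k}\circ\cdots\circ T_{\omega_1}$. The \emph{cylinders} of level $n$ are the elements of
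\[ \alpha_{\omega,n}=\bigvee_{k=0}^{n-1}(T_\omega^k)^{-1}\alpha_{\omega_{k+1}}, \]
and $\alpha_{\omega,n}(x)$ is the one that contains $x$. If $\mathcal S$ is a second system, with law $\mathbf Q$ and cylinders $\gamma_{\tilde\omega,m}$, then $n$ digits in $\mathcal T$ determine
\[ m_{\mathcal T,\mathcal S}(n,\omega,\tilde\omega,x)=\sup\{m\in\mathbb N:\alpha_{\omega,n}(x)\subseteq\gamma_{\tilde\omega,m}(x)\} \]
digits in $\mathcal S$. We write $\lambda$ for Lebesgue measure and $\hf$ for fiber entropy. The Random Lochs' Theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{KVZ22}}]\label{t:lochs}
Suppose that the random number systems $\mathcal T$ and $\mathcal S$ have positive fiber entropy. Then for $\mathbf P\times\mathbf Q$-a.e.~$(\omega,\tilde\omega)$ and $\lambda$-a.e.~$x$,
\[ \lim_{n\to\infty}\frac{m_{\mathcal T,\mathcal S}(n,\omega,\tilde\omega,x)}{n}=\frac{\hf(\mathcal T)}{\hf(\mathcal S)}. \]
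\end{theorem}

It rests on the first part of the next theorem. The other two parts serve to compute the limit.

\begin{theorem}[{cf.~\cite[Theorem 1.3]{KVZ22}}]\label{t:main}
Every random number system $\mathcal T$ has the following properties.
\begin{itemize}
\item[(i)] For $\mathbf P$-a.e.~$\omega$ and $\lambda$-a.e.~$x$,
\[ \lim_{n\to\infty}-\frac1n\log\lambda(\alpha_{\omega,n}(x))=\hf(\mathcal T). \]
\item[(ii)] The marginal $\nu$ of $\mu$ on $I^{\mathbb N}$ satisfies $h_\mu(F)=h_\nu(\tau)+\hf(\mathcal T)$.
\item[(iii)] Unless the integral is of the form $\infty-\infty$,
\[ \hf(\mathcal T)=\int\log|DT_{\omega_1}(x)|\,d\mu(\omega,x). \]
\end{itemize}
\end{theorem}

In \cite{KVZ22} part (iii) is stated for differentiable branches. Here the derivative is the one that every monotone function has almost everywhere. That the integral has a meaning is a tacit assumption in \cite{KVZ22}, and it is not automatic even for smooth branches (Example~\ref{x:integral}).

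\vskip .2cm
The proof in \cite{KVZ22} (see also \cite[Chapter 5]{Zee23}) makes the base invertible and argues that the conditional measures of the extended system are absolutely continuous. It then adapts a fibered Shannon-McMillan-Breiman Theorem \cite{Zhu08} and a fibered Kolmogorov-Sinai Theorem \cite{Bog93}, passes to Lebesgue measure by means of density points, and applies a theorem of \cite{DF01}. Part (ii) is taken from the Abramov-Rokhlin formula \cite{AR66,BC92}, and part (iii) has a separate proof by transfer operators and martingales.

We estimate cylinders in the one-sided system itself. Let $p_n$ be the conditional probability, given $\omega$, of the cylinder of level $n$. Our tool is the observation that if the cylinders are given any other weights $q$ of total mass at most one, then $q/p_n$ has integral at most one, and likewise for Lebesgue measure. One choice of weights shows that $\log(p_n\circ F/p_{n+1})$ converges in $L^1$ to a function $f$. Two more choices trap the decay rate of the cylinders at $\int f\,d\mu$. For part (iii) we only have to differentiate, which shows that $f$ is cohomologous to $\log|DT_{\omega_1}|$. The absolute continuity used in \cite{KVZ22} is never needed. This matters, because it can fail (Example~\ref{x:stack}).

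\vskip .2cm
Several of the ideas are borrowed. The use of likelihood ratios and the Markov approximation in the upper bound come from the sandwich proof of Algoet and Cover \cite{AC88}. Deriving $L^1$ convergence of logarithms from the convergence of their integrals is a device of Barron \cite{Bar85,Bar00}, and the telescoping sum is as in Breiman \cite{Bre57}. Our lower bound uses $f$ where \cite{AC88} conditions on the infinite past, and this is what lets one lemma serve for both (i) and (iii). For comparison, Brown and Lee \cite[Proposition 3.9]{BL26} treat conditioning on a sub-invariant $\sigma$-algebra with the Chung-Neveu inequality and Maker's ergodic theorem. The passage from (i) to Theorem~\ref{t:lochs} is due to \cite{DF01}; we shorten it by trimming the ends of cylinders as in \cite[Lemma 3.2]{KVZ22}. Proposition~\ref{p:fib} and part (ii) follow the classical arguments for the Kolmogorov-Sinai Theorem and the Abramov-Rokhlin formula, and are proved in full.

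\vskip .2cm
Section~\ref{s:prel} fixes the definitions, and Section~\ref{s:main} contains the proofs of both theorems. Section~\ref{s:examples}, which the proofs do not use, has two examples on the role of the hypotheses. We do not treat the Central Limit Theorem of \cite{KVZ22}. All numbered references to that paper, and our comments on it, concern its arXiv version.

\section{Preliminaries}\label{s:prel}

\subsection{Partitions and entropy}
Partitions are countable, measurable and taken modulo null sets. When a measure preserving map $R$ is understood, we write $\mathcal P^n=\bigvee_{k=0}^{n-1}R^{-k}\mathcal P$, so that $h(\mathcal P,R)=\lim_n\frac1nH(\mathcal P^n)$. Besides the chain rule and the monotonicity of conditional entropy, we use two textbook facts, valid on standard probability spaces \cite{Rok67}.
\begin{itemize}
\item[(e1)] If $\sigma$-algebras $\mathcal C_k$ increase to $\mathcal C$ and $H(\mathcal P|\mathcal C_1)<\infty$, then $H(\mathcal P|\mathcal C_k)\to H(\mathcal P|\mathcal C)$.
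\item[(e2)] If $\mathcal P_1\le\mathcal P_2\le\cdots$ have finite entropy and the partitions $\mathcal P_k^n$ together generate the $\sigma$-algebra, then the entropy of $R$ equals $\lim_kh(\mathcal P_k,R)$.
\end{itemize}

\subsection{Random number systems}
Let $I$ be a Polish space and $\mathbf P$ a Borel probability measure on $\Omega=I^{\mathbb N}$ for which $\tau$ is non-singular. For $i\in I$ let $T_i$ be a self-map of $[0,1)$ and $\alpha_i=\{A_{i,0},A_{i,1},\ldots\}$ a partition of $[0,1)$ into possibly empty intervals. Let $\mu$ be an $F$-invariant probability measure on $X=\Omega\times[0,1)$. Following \cite{KVZ22}, these data form a \emph{random number system} if
\begin{itemize}
\item[(r1)] $T_i(x)$ is jointly measurable in $i$ and $x$;
\item[(r2)] $T_i$ is continuous and strictly monotone on every $A_{i,j}$;
\item[(r3)] the sets $\{(\omega,x):x\in A_{\omega_1,j}\}$, $j\ge0$, form a measurable partition $\Delta$ of $X$;
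\item[(r4)] $\lambda\circ T_{\omega_1}^{-1}\ll\lambda$ for $\mathbf P$-a.e.~$\omega$;
\item[(r5)] for $\mathbf P$-a.e.~$\omega$ the partitions $\alpha_{\omega,n}$, $n\ge1$, generate the Borel sets modulo $\lambda$;
\item[(r6)] $\mu$ is ergodic and has the same null sets as $\mathbf P\times\lambda$;
\item[(r7)] $H_\mu(\Delta)<\infty$.
\end{itemize}

By (r6) the $\tau$-invariant marginal $\nu$ is equivalent to $\mathbf P$, and $\mu$ has a density $0<\varrho<\infty$ with respect to $\nu\times\lambda$. So ``almost everywhere'' on $X$ is unambiguous, and a.e.~statements survive composition with $F$. We choose $\varrho$ so that each $\mu_\omega=\varrho(\omega,\cdot)\lambda$ is a probability measure. These are the conditional measures of $\mu$ given the $\sigma$-algebra $\mathcal A_0$ generated by $\omega$.

The $k$-th \emph{digit} of $(\omega,x)$ is the index $j$ with $T_\omega^{k-1}x\in A_{\omega_k,j}$. For a word $w\in\mathbb N_0^n$ let $C_\omega(w)$ be the cylinder of points with first digits $w$. It is the $\omega$-section of an element of $\Delta^n$, and it is an interval by (r2) and induction on $n$. Put $p_0=1$ and
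\[ \ell_n(\omega,x)=\lambda(\alpha_{\omega,n}(x)),\qquad p_n(\omega,x)=\mu_\omega(\alpha_{\omega,n}(x)). \]
These functions are measurable and a.e.~positive, and by (r7)
\[ H_n:=-\int\log p_n\,d\mu=H_\mu(\Delta^n|\mathcal A_0)\le nH_\mu(\Delta)<\infty. \]

No set generated by the cylinders can split the interval $\bigcap_n\alpha_{\omega,n}(x)$, so (r5) gives $\ell_n\to0$ a.e. Hence $x$ is a.e.~the limit of the midpoints of $\alpha_{\omega,n}(x)$, which are measurable functions of $\omega$ and the first $n$ digits. Thus
\begin{equation}\label{q:gen}
\mathcal A_0\vee\Delta^n\ \text{ increases to the Borel $\sigma$-algebra of $X$, modulo $\mu$.}
\end{equation}

\subsection{Fiber entropy}
The formula for $F$ also defines a map $\hat F$ on $I^{\mathbb Z}\times[0,1)$. Extending the stationary process $(\omega_k,T_\omega^{k-1}x)_{k\ge1}$ to all $k\in\mathbb Z$ gives an $\hat F$-invariant probability measure $\hat\mu$ that projects to $\mu$. Partitions and $\sigma$-algebras of $X$ keep their names when lifted. Let $\mathcal A$ be the $\sigma$-algebra generated by the two-sided sequence $\hat\omega$. The \emph{fiber entropy} is defined in \cite{KVZ22}, after \cite{Bog93}, by
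\[ \hf(\mathcal T)=\sup_{\mathcal P}\lim_{n\to\infty}\frac1nH_{\hat\mu}(\mathcal P^n|\mathcal A), \]
where $\mathcal P$ ranges over the partitions with $H_{\hat\mu}(\mathcal P|\mathcal A)<\infty$.

\section{Proofs of the main results}\label{s:main}

\subsection{The size of cylinders and the Random Lochs' Theorem}
A \emph{weight of order $n$} is a measurable function $q\ge0$ on $\Omega\times\mathbb N_0^n$ with $\sum_wq(\omega,w)\le1$ for all $\omega$. We view it as a function on $X$ by taking for $w$ the first $n$ digits of $(\omega,x)$. Both $p_n$ and $\ell_n$ are weights of order $n$. We set $0/0=0$.

\begin{lemma}\label{l:weights}
Let $q$ be a weight of order $n$.
\begin{itemize}
\item[(a)] $\int q/p_n\,d\mu\le1$ and $\int q/\ell_n\,d(\nu\times\lambda)\le1$.
\item[(b)] If $0\le m\le n$ and $k\ge0$, then $q\cdot(p_{m+k}/p_m)\circ F^{n-m}$ is a weight of order $n+k$.
\end{itemize}
\end{lemma}

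\begin{proof}
For fixed $\omega$, the cylinder $C_\omega(w)$ contributes at most $q(\omega,w)$ to either integral over $x$. This gives (a). With $\omega'=\tau^{n-m}\omega$, the second factor in (b) is
\[ \frac{\mu_{\omega'}\big(C_{\omega'}(w_{n-m+1}\cdots w_{n+k})\big)}{\mu_{\omega'}\big(C_{\omega'}(w_{n-m+1}\cdots w_n)\big)}, \]
whose sum over $w_{n+1},\ldots,w_{n+k}$ is at most one.
\end{proof}

Put $h_n=H_{n+1}-H_n\ge0$ and
\[ f_n=\log\frac{p_n\circ F}{p_{n+1}}. \]
Since $\mu$ is invariant, $f_n$ is integrable and $\int f_n\,d\mu=h_n$.

\begin{lemma}\label{l:cauchy}
The numbers $h_n$ decrease to a limit $h\ge0$, and the functions $f_n$ converge in $L^1(\mu)$ to a function $f$ with $\int f\,d\mu=h$.
\end{lemma}

\begin{proof}
Let $N\ge n$. By Lemma~\ref{l:weights} the function
\[ e^{f_N-f_n}=\frac{p_{n+1}\cdot(p_N/p_n)\circ F}{p_{N+1}} \]
has $\mu$-integral at most one, since the numerator is a weight of order $N+1$. With $\varphi(t)=e^t-1-t\ge0$ this gives
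\[ 0\le\int\varphi(f_N-f_n)\,d\mu\le h_n-h_N. \]
So $(h_n)$ decreases. For $\varepsilon>0$ the quotient $|t|/\varphi(t)$ is bounded on $\{|t|\ge\varepsilon\}$, say by $K_\varepsilon$. Hence $\|f_N-f_n\|_1\le\varepsilon+K_\varepsilon(h_n-h_N)$, and $(f_n)$ is a Cauchy sequence.
\end{proof}

In particular,
\begin{equation}\label{q:H}
H_n/n\to h\qquad\text{and}\qquad H_{k+n}-H_k\ge nh\quad\text{for all }k,n\ge0.
\end{equation}

\begin{theorem}\label{t:size}
We have $-\frac1n\log\ell_n\to h$ almost everywhere.
\end{theorem}

\begin{proof}
If functions $Z_n\ge0$ have integrals at most one, then $\sum_nZ_n/n^2$ is integrable, and so
\begin{equation}\label{q:bc}
\limsup_{n\to\infty}\frac1n\log Z_n\le0\qquad\text{a.e.}
\end{equation}

\emph{Upper bound.} Fix $m\ge1$. By Lemma~\ref{l:weights}(b) and induction on $n\ge m$,
\[ q_n=p_m\prod_{j=0}^{n-m-1}\frac{p_{m+1}}{p_m}\circ F^j \]
is a weight of order $n$. Birkhoff's Ergodic Theorem gives $-\frac1n\log q_n\to h_m$ a.e. By Lemma~\ref{l:weights}(a) we may apply \eqref{q:bc} to $q_n/\ell_n$ and $\nu\times\lambda$, which yields $\limsup_n-\frac1n\log\ell_n\le h_m$ a.e. Now let $m\to\infty$.

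\emph{Lower bound.} By Lemma~\ref{l:weights}(b) with $m=0$, the product $\ell_n\cdot p_k\circ F^n$ is a weight of order $n+k$. Hence
\[ \frac{\ell_n\cdot p_k\circ F^n}{p_{n+k}}=\ell_n\exp\Big(\sum_{j=0}^{n-1}f_{n+k-1-j}\circ F^j\Big) \]
has $\mu$-integral at most one. As $k\to\infty$ the sum converges to $S_nf=\sum_{j=0}^{n-1}f\circ F^j$ in $L^1(\mu)$, and so a.e.~along a subsequence. By Fatou's Lemma, $\int\ell_ne^{S_nf}\,d\mu\le1$. Since $S_nf/n\to h$ a.e., \eqref{q:bc} yields $\liminf_n-\frac1n\log\ell_n\ge h$ a.e.
\end{proof}

To obtain Theorem~\ref{t:main}(i) it remains to identify the constant.

\begin{prop}\label{p:fib}
We have $h=\hf(\mathcal T)$.
\end{prop}

\begin{proof}
All entropies here refer to $\hat\mu$. The $\sigma$-algebras $\mathcal A_k=\sigma(\hat\omega_j:j>-k)$ increase to $\mathcal A$, and $\hat F^{-k}\mathcal A_k=\mathcal A_0$. By invariance, the identity $\Delta^{k+n}=\Delta^k\vee\hat F^{-k}\Delta^n$ and \eqref{q:H},
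\[ H(\Delta^n|\mathcal A_k)=H(\hat F^{-k}\Delta^n|\mathcal A_0)\ge H_{k+n}-H_k\ge nh. \]
So $H(\Delta^n|\mathcal A)\ge nh$ by (e1), and therefore $\hf(\mathcal T)\ge h$.

Conversely, let $H(\mathcal P|\mathcal A)<\infty$. For $0\le j<n$ we have $\hat F^{-j}(\mathcal A\vee\Delta^m)\subseteq\mathcal A\vee\Delta^{n+m}$, so
\[ H(\mathcal P^n|\mathcal A)\le H(\Delta^{n+m}|\mathcal A)+\sum_{j=0}^{n-1}H(\hat F^{-j}\mathcal P|\mathcal A\vee\Delta^{n+m})\le H_{n+m}+nH(\mathcal P|\mathcal A\vee\Delta^m). \]
Divide by $n$ and let $n\to\infty$. The resulting bound $h+H(\mathcal P|\mathcal A\vee\Delta^m)$ tends to $h$ as $m\to\infty$, by \eqref{q:gen} and (e1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lochs}]
Put $c=\hf(\mathcal T)$ and $d=\hf(\mathcal S)$. Fix $\omega$ and $\tilde\omega$ for which Theorem~\ref{t:main}(i) holds, and write $P_n=\alpha_{\omega,n}(x)$ and $Q_m=\gamma_{\tilde\omega,m}(x)$. The points $x$ within distance $m^{-2}\lambda(Q_m)$ of an endpoint of their interval $Q_m$ have total measure at most $2m^{-2}$. By the Borel-Cantelli Lemma, for a.e.~$x$ and all large $m$, every interval that contains $x$ and has length at most $m^{-2}\lambda(Q_m)$ lies in $Q_m$. For a.e.~$x$ we also have, for every $t>0$ and $m=\lfloor tn\rfloor$,
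\[ \lambda(P_n)/\lambda(Q_m)=e^{(td-c)n+o(n)}. \]
If $t<c/d$, this is eventually less than $m^{-2}$, so that $P_n\subseteq Q_m$ and $m_{\mathcal T,\mathcal S}(n,\omega,\tilde\omega,x)\ge\lfloor tn\rfloor$. If $t>c/d$, it eventually exceeds one. Then $P_n$ fits in none of $Q_m\supseteq Q_{m+1}\supseteq\cdots$, and $m_{\mathcal T,\mathcal S}(n,\omega,\tilde\omega,x)<\lfloor tn\rfloor$. Let $t\to c/d$ from either side.
\end{proof}

\subsection{The two entropy formulas}
We begin with the random Rokhlin formula. Put $J(\omega,x)=|DT_{\omega_1}(x)|$, which is defined a.e.~by (r2) and is measurable as a limit of difference quotients.

\begin{theorem}\label{t:rokhlin}
Almost everywhere $f=\log J+\log\varrho\circ F-\log\varrho$. If $\int\log J\,d\mu$ exists in $[-\infty,\infty]$, then it equals $h$.
\end{theorem}

\begin{proof}
For a.e.~$(\omega,x)$ the point $x$ is interior to some $A\in\alpha_{\omega_1}$, the map $T=T_{\omega_1}$ is differentiable at $x$, and $\ell_n$ tends to zero at both $(\omega,x)$ and $F(\omega,x)$. By (r2) the set $T(A)$ is a neighbourhood of $Tx$, so it contains $\alpha_{\tau\omega,n}(Tx)$ for large $n$. Then $T$ maps $\alpha_{\omega,n+1}(x)=A\cap T^{-1}\alpha_{\tau\omega,n}(Tx)$ monotonically onto $\alpha_{\tau\omega,n}(Tx)$. Thus $\ell_n\circ F/\ell_{n+1}$ is the absolute value of a difference quotient of $T$ over an interval that contains $x$ and shrinks to it, and it converges to $J$. Also $p_n/\ell_n\to\varrho$ a.e., by the Lebesgue Differentiation Theorem. Hence
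\[ e^{f_n}=\frac{p_n}{\ell_n}\circ F\cdot\frac{\ell_n\circ F}{\ell_{n+1}}\cdot\frac{\ell_{n+1}}{p_{n+1}}\longrightarrow\frac{(\varrho\circ F)\,J}{\varrho}\qquad\text{a.e.,} \]
and Lemma~\ref{l:cauchy} gives the first claim. Summing along orbits, we find that
\[ \frac1nS_n\log J=\frac1nS_nf+\frac{\log\varrho-\log\varrho\circ F^n}{n}\longrightarrow h \]
in measure, because the distribution of $\varrho\circ F^n$ under $\mu$ does not depend on $n$. If $\int\log J\,d\mu$ exists, finite or not, then the left-hand side converges to it a.e.~by Birkhoff's Ergodic Theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In view of Proposition~\ref{p:fib}, Theorem~\ref{t:size} is (i) and Theorem~\ref{t:rokhlin} gives (iii). For (ii), let $\xi$ be a finite partition of $\Omega$, lifted to $X$. For $n=rm$, split $\Delta^n$ into $r$ blocks of length $m$. With \eqref{q:H} this gives
\[ nh\le H_n\le H_\mu(\Delta^n|\xi^n)\le\sum_{j=0}^{r-1}H_\mu(F^{-jm}\Delta^m|F^{-jm}\xi)=rH_\mu(\Delta^m|\xi). \]
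Add $H_\nu(\xi^n)$, divide by $n$ and let $r\to\infty$. By the chain rule,
\[ h_\nu(\xi,\tau)+h\le h_\mu(\xi\vee\Delta,F)\le h_\nu(\xi,\tau)+\frac1mH_\mu(\Delta^m|\xi). \]
Let $\xi$ run through an increasing sequence that generates the Borel sets of $\Omega$. By \eqref{q:gen}, (e1) and (e2) the inequalities become $h_\nu(\tau)+h\le h_\mu(F)\le h_\nu(\tau)+H_m/m$. Finally let $m\to\infty$.
\end{proof}

\section{Examples concerning the hypotheses}\label{s:examples}

\begin{ex}[The integral in (iii) need not exist]\label{x:integral}
Let $I$ be a single point, $B(y)=2y\pmod1$ and $\psi(y)=e^{1-1/y}$, with $\psi(0)=0$. The map $T=\psi\circ B\circ\psi^{-1}$, the measure $\mu=\lambda\circ\psi^{-1}$ and the partition $\{(0,1/e),(1/e,1)\}$ form a random number system with smooth branches and entropy $\log2$. At $x=\psi(y)$,
\[ \log|DT(x)|=\log2+\log\psi'(By)-\log\psi'(y). \]
This is asymptotic to $1/(2y)$ as $y\downarrow0$ and to $-1/(2y-1)$ as $y\downarrow\frac12$. So neither the positive nor the negative part of $\log|DT|$ is $\mu$-integrable.
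\end{ex}

\begin{ex}[The two-sided conditional measures can be singular]\label{x:stack}
We use maps studied by Homburg and Kalle \cite{HK22}. At each step apply $x/2$, $(x+1)/2$ or $2x\pmod1$, independently and with probabilities $\frac14,\frac14,\frac12$. At step $n$ use the partition into dyadic intervals of length $2^{-L_n}$, where the integers $L_n\ge1$ are i.i.d.~and independent of the maps. Thus $I=\{0,1,2\}\times\mathbb N$, the measure $\mu=\mathbf P\times\lambda$ is invariant, and (r1)--(r4) hold. The number of doublings minus the number of contractions in the first $n$ steps is a simple random walk $W_n$. On a cylinder of level $n$ the map $T_\omega^{n-1}$ is affine with slope $2^{W_{n-1}}$, so
\begin{equation}\label{q:walk}
\ell_n\le2^{-W_{n-1}-L_n}.
\end{equation}
As $\sup_nW_n=\infty$ almost surely, (r5) holds.

By invariance, $\hat\mu$-a.e.~$(\hat\omega,x)$ has $x$ in the image of $T_{\hat\omega_0}\circ\cdots\circ T_{\hat\omega_{-k}}$ for every $k$. If the contractions among these maps outnumber the doublings by $r$, this image lies in a dyadic interval of length $2^{-r}$. Almost surely that happens for arbitrarily large $r$, so $x$ is a function of $\hat\omega$. Therefore $\hat F$ is isomorphic to a Bernoulli shift, which gives (r6). Moreover $H_{\hat\mu}(\mathcal P|\mathcal A)=0$ for every $\mathcal P$, so the fiber entropy is zero.

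If $L_n=1$ for all $n$, then (r7) holds as well. We obtain a random number system for which the conditional measures of $\hat\mu$ given $\hat\omega$ are point masses, contrary to \cite[Lemma 2.2]{KVZ22}. The proofs of Section~\ref{s:main} apply to it all the same. If instead $L_1$ has infinite mean, then $\limsup_nL_n/n=\infty$ almost surely, and \eqref{q:walk} gives $\limsup_n-\frac1n\log\ell_n=\infty$.
\end{ex}

\begin{remark}
In \cite[Remark 2.2]{KVZ22} it is proposed to weaken (r7) to $H_{\hat\mu}(\Delta|\mathcal A)<\infty$. The last case of Example~\ref{x:stack} shows that Theorem~\ref{t:main}(i) then becomes false. We do not decide whether Theorem~\ref{t:lochs}, which assumes positive entropy, survives.

Both theorems do hold under the weaker condition if we add the property on which the argument of \cite{KVZ22} relies, namely $\hat\mu\ll\hat\nu\times\lambda$, where $\hat\nu$ is the marginal of $\hat\mu$ on $I^{\mathbb Z}$. This covers, for instance, the case where $\mu=\mathbf P\times\lambda$ and every $T_i$ preserves $\lambda$. Indeed, outside the proof of (ii), Section~\ref{s:main} needs from (r6) and (r7) only ergodicity, absolute continuity and $H_1<\infty$. It can therefore be run with $(\hat F,\hat\mu,\mathcal A)$ in place of $(F,\mu,\mathcal A_0)$, in which case $H(\Delta^n|\mathcal A)=H_n\ge nh$ is immediate. The conclusions involve only $(\omega,x)$ and so descend to $\mu$. In this variant (ii) follows, as in \cite{KVZ22}, from the Abramov-Rokhlin formula \cite{BC92}, which makes no assumption on $\Delta$.
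\end{remark}

\end{document}
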